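\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nor}{\mathsf{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}

\title[Exact Rates of Convergence to the Shrinking Semi-Circle]{Exact Rates of Convergence to the Shrinking Semi-Circle Under the Free Boundary Curve Shortening Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal rate, and the leading term, with which a free boundary curve shortening flow in a $C^2$ domain converges to a round half-point. For smooth domains of any dimension we list all the rates that occur, and we show that in a convex domain only the shrinking hemisphere itself converges faster than every power of the remaining time.
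\end{abstract}

\maketitle

\section{Introduction}

A singularity of a curvature flow is described, to first approximation, by a self-similar solution. One then asks how fast the rescaled flow approaches this model, and what decides the speed. We answer these questions for the free boundary curve shortening flow near a round half-point, and for its higher-dimensional analogue.

Without boundary the picture is well understood. Embedded closed curves and closed convex hypersurfaces shrink to round points, by the theorems of Gage--Hamilton \cite{GH}, Grayson \cite{Gr} and Huisken \cite{Hu}. \v{S}e\v{s}um found the optimal rate of convergence \cite{Se}. Strehlke described the possible leading terms \cite{St1}, and showed that only the sphere converges superexponentially \cite{St2}. Recently, Huang and Zhu obtained an expansion to all orders \cite{HZ}. In this setting every rate is an eigenvalue of the linearised operator.

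In the presence of a boundary, contraction of convex hypersurfaces to a half-point was proved by Stahl for umbilic barriers \cite{Sta}, and by Hirsch and Li for sufficiently convex surfaces on convex barriers \cite{HL}. Langford and Zhu \cite[Theorem 6.1]{LZ} showed that a properly embedded arc in a convex planar $C^2$ domain, whose maximal flow exists only for a finite time $T$, shrinks to a boundary point and converges to a unit semi-circle after division by $\sqrt{2(T-t)}$. Bao and Sarnataro have given a second proof for smooth bounded domains \cite{BS}.

The first rate for this convergence is due to Bourni, Burns and Langford \cite{BBL}. Their estimates \cite[Theorems 5.1 and 5.2]{BBL} bound the error by $(T-t)^{1-\delta}$ before rescaling, that is, by $(T-t)^{1/2-\delta}$ after rescaling, for every $\delta>0$. Their main theorem states the exponent $1-\delta$ for the rescaled curves. This cannot hold where the boundary has non-zero curvature, since the rescaled endpoints then lie at a height comparable to $\sqrt{T-t}$; compare the closing remark of \cite{BBL}. We remove the loss $\delta$ and identify the leading term. We also determine exactly when each exponent up to $1$ is valid.

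We first fix notation in all dimensions. Let $\Omega\subset\R^{n+1}$ be a domain and $p\in\partial\Omega$. Choose Euclidean coordinates $(x,y)\in\R^n\times\R$ in which $p=0$ and, near $p$,
\[
\Omega=\{y>f(x)\},\qquad f(0)=0,\qquad Df(0)=0.
\]
Put $r=\sqrt{2n(T-t)}$ and $S^n_+=S^n\cap\{y\ge0\}$. A free boundary mean curvature flow $\{\Gamma_t\}$ in $\Omega$ \emph{shrinks to a round half-point at $p$} if $\tilde\Gamma_t=\Gamma_t/r$ has parametrisations which converge in $C^2$ to the inclusion of $S^n_+$ as $t\to T$. By \cite{LZ}, this is automatic under the hypotheses of \cite[Theorem 1.1]{BBL}. For $t$ near $T$ we may then write
\[
\tilde\Gamma_t=\{e^{u(\omega,t)}\omega:\omega\in D_t\},\qquad D_t\subset S^n,
\]
and we measure the $C^1$ distance to the hemisphere by
\[
d(t)=\|u(\cdot,t)\|_{C^1(D_t)}+\max_{\omega\in\partial D_t}|\omega_{n+1}|.
\]
When $n=1$ we write $\omega=(\cos\theta,\sin\theta)$, denote by $\kappa_0=f''(0)$ the curvature of $\partial\Omega$ at $p$, and set
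\[
\Phi(\theta)=-\frac{\cos\big(\sqrt3(\theta-\frac\pi2)\big)}{2\sqrt3\,\sin\frac{\sqrt3\pi}{2}}.
\]

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ have $C^2$ boundary, and let $\{\Gamma_t\}$ be a free boundary curve shortening flow in $\Omega$ which shrinks to a round half-point at $p$.
\begin{enumerate}
\item[(a)] For every $\alpha\in(0,1)$,
\[
u=\kappa_0\,r\,\Phi+o(r)\quad\text{in }C^{2,\alpha}(D_t).
\]
The same holds in every $C^k$ on compact subsets of $(0,\pi)$. In particular $d(t)/\sqrt{T-t}$ has a finite limit, which is positive if and only if $\kappa_0\neq0$.
\item[(b)] For $\frac12<\gamma<1$, we have $d(t)=O((T-t)^\gamma)$ if and only if $f'(x)=O(|x|^{2\gamma})$.
\item[(c)] We have $d(t)=O(T-t)$ if and only if $f'(x)=O(x^2)$ and, for a small fixed $x_0>0$,
\[
J(r)=\int_r^{x_0}\frac{f(s)+f(-s)}{s^4}\,ds
\]
is bounded as $r\to0$. For convex $\Omega$ these conditions together are equivalent to $\int_{-x_0}^{x_0}f(x)x^{-4}dx<\infty$.
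\item[(d)] If $\partial\Omega$ is smooth near $p$ then, in $C^k(D_t)$ for every $k$,
\[
u=\kappa_0\,r\,\Phi+\frac{\sqrt3}{\pi}\cot\Big(\frac{\sqrt3\pi}{2}\Big)\,\kappa_0^2\,r^2\log\frac1r\,\cos2\theta+O(r^2).
\]
\end{enumerate}
\end{theorem}

No convexity is assumed. For a smooth boundary with $\kappa_0\ne0$, part (d) shows that the rate $(T-t)^{1-\delta}$ becomes valid once the term $\kappa_0r\Phi$ is subtracted, and that $\delta=0$ is then impossible.

Faster rates depend on the flow as well as on the domain, and for smooth boundaries they can all be listed. Let $L=\frac1n\Delta+2$ on $S^n_+$, and let $\nu=-e_{n+1}$ be the outward conormal. The Neumann eigenvalues of $-L$ are
\[
\lambda_j=j-2+\frac{j(j-1)}{n},\qquad j=0,1,2,\dots
\]
The eigenspace $E_j$ consists of the homogeneous harmonic polynomials of degree $j$ which are even in $y$. Put $E(\mu)=E_j$ if $\mu=\lambda_j$, and $E(\mu)=\{0\}$ if $\mu$ is not an eigenvalue. For smooth $f$, let $P$ be the first non-zero homogeneous term of its Taylor series at $0$, and let $m+1$ be the degree of $P$. If there is no such term, put $m=\infty$.

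\begin{theorem}\label{thm:rates}
Let $n\geq1$ and let $\Omega\subset\R^{n+1}$ have smooth boundary. A flow which shrinks to a round half-point at $p$ satisfies exactly one of the following, in $C^k(D_t)$ for every $k$.
\begin{enumerate}
\item[(i)] $u=r^{\lambda_j}(Y+o(1))$, where $0<\lambda_j<m$ and $Y\in E_j\setminus\{0\}$.
\item[(ii)] $m<\infty$ and $u=r^m\big(Z\log\frac1r+W+o(1)\big)$. Here $Z\in E(m)$ is determined by
\begin{equation}\label{eq:Z}
\int_{S^n_+}ZY=\frac mn\int_{\partial S^n_+}PY\quad\text{for all }Y\in E(m),
\end{equation}
and $W\in C^\infty(S^n)$ satisfies $(L+m)W=Z$ on $S^n_+$ and $\partial_\nu W=mP$ on $\partial S^n_+$.
\item[(iii)] $m=\infty$ and $u=O(r^N)$ for every $N$.
\end{enumerate}
For every $\Omega$ and $p$, each pair $(j,Y)$ allowed in \textup{(i)} is attained by some flow, and \textup{(ii)} is attained if $m<\infty$. If $n$ is odd then $Z=0$. For every even $n$ there is a convex domain with $Z\ne0$.
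\end{theorem}

In a convex domain the last alternative is rigid.

\begin{theorem}\label{thm:rigid}
Let $\Omega\subset\R^{n+1}$ be convex, with $C^2$ boundary if $n=1$ and smooth boundary if $n\ge2$. Suppose that a flow shrinks to a round half-point at $p$ with $d(t)=O((T-t)^N)$ for every $N$. Then $\partial\Omega$ is flat near $p$, and $\Gamma_t=rS^n_+$ for all $t$ near $T$.
\end{theorem}

This fails without convexity, as we show at the end of the paper. Together, the last two theorems give the following.

\begin{corollary}\label{cor:rates}
Let $\Omega$ be smooth and convex, and consider flows which shrink to a round half-point at $p$.
\begin{enumerate}
\item[(a)] If $n=1$, then either $\Gamma_t$ is eventually the shrinking semi-circle, or $d(t)\sim c(T-t)^{k/2}$ for some $c>0$ and some integer $k$. The integers which occur are precisely those of $2,7,14,\dots,j^2-2,\dots$ that are less than $m$, together with $m$ if it is finite.
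\item[(b)] If $n=2$ and the second fundamental form of $\partial\Omega$ at $p$ is non-zero, then $d(t)\sim c\sqrt{T-t}\,|\log(T-t)|$ with $c>0$.
\item[(c)] If $n\geq3$, then $d(t)=O((T-t)^{1/n})$, and this rate is attained.
\end{enumerate}
\end{corollary}

The proofs start from the same linearised Neumann problem as \cite{BBL}. There the two unstable modes are removed by modulating the scale and the centre. We keep both fixed, and control these modes by integrating backwards from the singular time. The bending of the boundary then appears as inhomogeneous Neumann data, whose effect can be computed. In a convex domain these data have a sign. This is what drives Theorem \ref{thm:rigid}: there are eigenfunctions of arbitrarily high degree which are positive on the equator, and non-negative data must excite them all.

The induction which produces the expansion in Section \ref{sec:expansion} follows the scheme used for closed hypersurfaces in \cite{HZ}. Flows with a prescribed leading term are obtained by a stable manifold construction, as in \cite{Se,St1}. Fermi coordinates are a standard tool for free boundary flows; see for instance \cite{Gh}. The iteration over increasing frequencies in Section \ref{sec:rigid} is in the spirit of Lebeau and Robbiano \cite{LR}.

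We remark that the restriction to $C^{2,\alpha}$ in Theorem \ref{thm:main}(a) cannot simply be dropped. If the rescaled curves are bounded in every $C^k$ up to their endpoints, then the endpoints trace out smooth arcs, so $\partial\Omega$ is smooth in a punctured neighbourhood of $p$. Whenever such bounds do hold, interpolation with (a) recovers the $C^k$ estimates of \cite{BBL}.

\section{Preliminaries}

A free boundary flow is a family of embeddings $X:M\times[0,T)\to\overline\Omega$ of a compact manifold with boundary such that $\partial_tX=-H\nor$, the boundary lies on $\Sigma=\partial\Omega$, and $\nor\perp\nor_\Sigma$ there. Here $\nor_\Sigma$ is the outward normal of $\Omega$. Flows are smooth in the interior, and smooth up to the boundary if $\Sigma$ is smooth. If $n=1$ and $\Sigma$ is only $C^2$, we use only that the position, normal and curvature are continuous up to the endpoints.

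From now on the flow shrinks to a round half-point at $p=0$, and our time variable is $\tau=-\log r$. A dot denotes $d/d\tau$. All statements concern large $\tau$, and constants may depend on the flow. Since $d\tau/dt=n/r^2$, the formula for the mean curvature of a radial graph gives
\begin{equation}\label{eq:u}
u_\tau=1-e^{-2u}+\frac{e^{-2u}}{n}\Big(\Delta u-\frac{\nabla^2u(\nabla u,\nabla u)}{1+|\nabla u|^2}\Big)\quad\text{in }D_\tau.
\end{equation}
The normal of the graph is parallel to $\omega-\nabla u$, and $\nor_\Sigma$ is parallel to $(Df,-1)$. At $\omega\in\partial D_\tau$, where $re^u\omega=(x,f(x))$, orthogonality therefore reads
\begin{equation}\label{eq:bc}
\nabla u\cdot(Df(x),-1)=\frac{x\cdot Df(x)-f(x)}{re^u}.
\end{equation}

\subsection{Linear stability}
We shall reduce \eqref{eq:u} and \eqref{eq:bc} to problems of the form
\begin{equation}\label{eq:lin}
v_\tau=Lv+F\ \text{ in }S^n_+,\qquad \partial_\nu v=g\ \text{ on }\partial S^n_+.
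\end{equation}
Fix $\alpha\in(0,1)$. We write $|\cdot|_{k,\tau}$ for the parabolic H\"older norm $C^{k+\alpha,(k+\alpha)/2}$ on $S^n_+\times[\tau,\infty)$, or on $\partial S^n_+\times[\tau,\infty)$ for boundary data. The Schauder estimates for the Neumann problem \cite[Chapter IV]{LSU} give
\begin{equation}\label{eq:schauder}
|v|_{k+2,\tau+1}\le C_k\Big(\sup_{s\ge\tau}\|v(s)\|_{L^2}+|F|_{k,\tau}+|g|_{k+1,\tau}\Big).
\end{equation}
For $Y\in E_j$, Green's formula gives
\begin{equation}\label{eq:mode}
\frac{d}{d\tau}\int_{S^n_+}vY=-\lambda_j\int_{S^n_+}vY+\int_{S^n_+}FY+\frac1n\int_{\partial S^n_+}gY.
\end{equation}
Let $\Pi_j$ be the $L^2$ projection onto $E_j$. Note that $\lambda_0=-2$, $\lambda_1=-1$ and $\lambda_2=2/n$, so zero is not an eigenvalue.

\begin{lemma}\label{lem:linear}
Let $\mu\ge0$, and let $v$ be a bounded solution of \eqref{eq:lin} for $\tau\ge\tau_0$ with $|F|,|g|\le Ke^{-\mu\tau}$. Suppose that $v(\tau)\perp E(\mu)$ for all $\tau$. Then there are $Y_j\in E_j$ such that
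\[
\Big\|v(\tau)-\sum_{0<\lambda_j<\mu}e^{-\lambda_j\tau}Y_j\Big\|_{L^2}\le e^{-\mu'(\tau-\tau_0)}\|v(\tau_0)\|_{L^2}+CKe^{-\mu\tau},
\]
where $\mu'>\mu$ and $C$ depend only on $n$ and $\mu$.
\end{lemma}

\begin{proof}
If $\lambda_j<\mu$, then by \eqref{eq:mode} the derivative of $e^{\lambda_j\tau}\Pi_jv$ is bounded by $CKe^{(\lambda_j-\mu)\tau}$. So $e^{\lambda_j\tau}\Pi_jv$ has a limit $Y_j$, and $\|\Pi_jv-e^{-\lambda_j\tau}Y_j\|_{L^2}\le CKe^{-\mu\tau}$. Since $v$ is bounded, $Y_0=Y_1=0$.

Let $w=\sum_{\lambda_j>\mu}\Pi_jv$, and let $\lambda$ be the least eigenvalue greater than $\mu$. The form $Q(w)=\frac1n\|\nabla w\|_{L^2}^2-2\|w\|_{L^2}^2$ satisfies $Q(w)\ge\lambda\|w\|_{L^2}^2$, and hence $Q(w)\geq c\|w\|_{H^1}^2$. By the trace inequality,
\[
\frac12\frac{d}{d\tau}\|w\|_{L^2}^2=-Q(w)+\int_{S^n_+}Fw+\frac1n\int_{\partial S^n_+}gw\le-(1-\e)Q(w)+C_\e K^2e^{-2\mu\tau}.
\]
Choose $\e$ so that $\mu'=(1-\e)\lambda>\mu$, and integrate.
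\end{proof}

\subsection{A first decay estimate}

\begin{lemma}\label{lem:first}
Let $v$ solve \eqref{eq:lin} with $|v|_{2,\tau}\to0$ and $|F|_{0,\tau}+|g|_{1,\tau}\le C(e^{-\tau}+|v|_{2,\tau}^2)$. Then $|v|_{2,\tau}=O(e^{-\eta\tau})$ for some $\eta>0$.
\end{lemma}

\begin{proof}
The function $N(\tau)=|v|_{2,\tau}$ is non-increasing. Lemma \ref{lem:linear} with $\mu=0$, started at time $\tau$, and \eqref{eq:schauder} give
\[
N(\tau+A+1)\le C\big(e^{-\mu'A}N(\tau)+N(\tau)^2+e^{-\tau}\big),
\]
with $C$ independent of $A\ge0$. For a fixed large $A$ and all large $\tau$, the right hand side is at most $\frac12N(\tau)+Ce^{-\tau}$. Iteration proves the claim.
\end{proof}

\section{Evolution equations}

The domain $D_\tau$ moves with time, and we fix it in two ways. The first is special to curves and needs only two derivatives of $f$. The second works in all dimensions when $f$ is smooth.

\subsection{Curves in a \texorpdfstring{$C^2$}{C2} domain}\label{sec:curves}
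Let $n=1$ and write $D_\tau=[\theta_+,\theta_-]$, where $\theta_+\to0$ and $\theta_-\to\pi$. The endpoints of $\Gamma_t$ are $(x_\pm,f(x_\pm))$, with $x_\pm=re^{u(\theta_\pm,\tau)}\cos\theta_\pm$. By \eqref{eq:bc},
\begin{equation}\label{eq:bc1}
\tan\theta_\pm=\frac{f(x_\pm)}{x_\pm},\qquad \mp u_\theta(\theta_\pm,\tau)=\psi(x_\pm),\qquad\text{where }\psi=\frac{xf'-f}{|x+ff'|}.
\end{equation}
The function $\psi$ is $C^1$ for small $x\neq0$. Direct differentiation shows that $\psi(x)\to0$ and $\psi'(x)\to\pm\kappa_0/2$ as $x\to0^\pm$.

The endpoints move with velocity $-\kappa\nor$. In the conformal coordinates $(\log|X|,\theta)$, where $\log|X|=u-\tau$, this velocity is parallel to $(1,-u_\theta)$. Hence $\dot\theta_\pm=-u_\theta(u_\tau+u_\theta\dot\theta_\pm-1)$, that is,
\begin{equation}\label{eq:theta}
\dot\theta_\pm=\frac{u_\theta(1-u_\tau)}{1+u_\theta^2}\Big|_{\theta=\theta_\pm}.
\end{equation}
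We define
\[
\ell=\frac{\theta_--\theta_+}{\pi},\qquad v(z,\tau)=u(\theta_++\ell z,\tau),\quad z\in[0,\pi].
\]
Then $v$ solves \eqref{eq:lin} with $F=v_\tau-Lv$ and with boundary data $g_\pm=\ell\psi(x_\pm)$ at $z=0$ and $z=\pi$ respectively. Put $G=|g_+|+|g_-|$.

\begin{lemma}\label{lem:curves}
We have
\begin{gather}
|\theta_+|+|\pi-\theta_-|+|\ell-1|\le C\int_\tau^\infty G,\label{eq:ends}\\
|F|\le C\big(v^2+v_z^2+|v||v_{zz}|+|\ell-1||v_{zz}|+G|v_z|\big).\label{eq:F}
\end{gather}
Moreover, for every $\alpha\in(0,1)$,
\begin{equation}\label{eq:holder}
\big|g-\tfrac12\kappa_0r\big|_{1,\tau}=o(r),\qquad |v|_{2,\tau}\to0,\qquad |F|_{0,\tau}\le C(r+|v|_{2,\tau})|v|_{2,\tau}.
\end{equation}
\end{lemma}

\begin{proof}
By hypothesis $u$, $u_\theta$ and $u_{\theta\theta}$ tend to zero uniformly, and by \eqref{eq:u} so does $u_\tau$. Thus \eqref{eq:theta} gives $|\dot\theta_\pm|\le CG$, which implies \eqref{eq:ends}. Equation \eqref{eq:u} becomes
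\begin{equation}\label{eq:v}
v_\tau=1-e^{-2v}+av_{zz}+\frac{b}{\ell}v_z,\qquad a=\frac{e^{-2v}}{\ell^2+v_z^2},\quad b=\Big(1-\frac z\pi\Big)\dot\theta_++\frac z\pi\dot\theta_-,
\end{equation}
and \eqref{eq:F} follows.

Next, $x_\pm=\pm r(1+o(1))$ and $\dot x_\pm=\mp r(1+o(1))$. So $G$, $\dot\theta_\pm$, $\ell-1$ and $\dot\ell$ are $O(r)$, and both $g_\pm-\frac12\kappa_0r$ and its $\tau$-derivative are $o(r)$. The norm $|\cdot|_{1,\tau}$ of boundary data involves only the H\"older exponent $(1+\alpha)/2<1$ in time, so this proves the first claim in \eqref{eq:holder}.

To prove the second, differentiate \eqref{eq:v} in the interior. The function $w=v_z$ satisfies $w_\tau=aw_{zz}+h$, where $h$ involves only $v,v_z,v_{zz},\ell,\dot\theta_\pm$. Both $a-1$ and $h$ tend to zero uniformly. The boundary values of $w$ are $-g_+$ and $g_-$, which tend to zero in $C^1$.

Subtract from $w$ the function, affine in $z$, with these boundary values. Multiply by a cut-off in time which vanishes at $\tau-1$ and equals one on $[\tau,\tau+2]$. The result is continuous, vanishes on the parabolic boundary, and solves an equation of the same form with a uniformly small right hand side. By the maximum principle it coincides with the $W^{2,1}_q$ solution of this Dirichlet problem \cite[Chapter IV, \S9]{LSU}. Hence $w\to0$ in $W^{2,1}_q((0,\pi)\times(\tau,\tau+2))$ for every $q<\infty$.

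For $q>3/(1-\alpha)$, the parabolic Sobolev embedding shows that $v_z$ and $v_{zz}$ tend to zero in $C^{\alpha,\alpha/2}$. By \eqref{eq:u}, \eqref{eq:theta} and \eqref{eq:v}, so do $\dot\theta_\pm$ and $v_\tau$. Thus $|v|_{2,\tau}\to0$. The same formulas give $|b|_{0,\tau}\le C|v|_{2,\tau}$ and $|a-1|_{0,\tau}\le C(r+|v|_{2,\tau})$, which proves the last claim.
\end{proof}

\subsection{Hypersurfaces in a smooth domain}\label{sec:fermi}
Let $n\ge1$ and let $f$ be smooth. Below, $m'$ denotes any integer with $1\le m'\le m$. Consider the Fermi chart and its rescalings,
\[
\Psi(x,y)=(x,f(x))+y\,\frac{(-Df(x),1)}{\sqrt{1+|Df(x)|^2}},\qquad \Psi_r(x,y)=\frac1r\Psi(rx,ry).
\]
Since $\Psi-\mathrm{id}$ vanishes to order $m'+1$ at the origin, $r^{-m'}(\Psi_r-\mathrm{id})$ is smooth in $(r,x,y)$ up to $r=0$. For large $\tau$ we may define $v$ by
\begin{equation}\label{eq:fermi}
\tilde\Gamma_t=\{\Psi_r(e^{v(\omega,\tau)}\omega):\omega\in S^n_+\},
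\end{equation}
and $v(\tau)\to0$ in $C^2$.

In the metric pulled back by $\Psi_r$, the vector $\partial_y$ is normal to $\{y=0\}$. The free boundary condition therefore says that $\partial_y$ is tangent to the radial graph of $e^v$, which means that $\partial_\nu v=0$. The hypersurfaces $\Psi^{-1}(\Gamma_t)$ move by mean curvature in the metric pulled back by $\Psi$. Hence $v$ satisfies a quasilinear equation whose coefficients are smooth in $(r,\omega,v,\nabla v)$, and differ from those of \eqref{eq:u} by $r^{m'}$ times smooth functions. We write it as
\begin{equation}\label{eq:N}
v_\tau=Lv+\cN[v],\qquad\partial_\nu v=0.
\end{equation}
Here $\cN[v]$ is a smooth function of $(r,\omega,v,\nabla v,\nabla^2v)$, and at $r=0$ it vanishes to second order in $(v,\nabla v,\nabla^2v)$. Consequently
\begin{equation}\label{eq:Nest}
\begin{split}
|\cN[0]|_{k,\tau}&\le Cr^{m'},\\
|\cN[v_1]-\cN[v_2]|_{k,\tau}&\le C\big(r+|v_1|_{k+2,\tau}+|v_2|_{k+2,\tau}\big)|v_1-v_2|_{k+2,\tau},
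\end{split}
\end{equation}
whenever the norms on the right are small. Conversely, a solution of \eqref{eq:N} with $|v|_{2,\tau}\to0$ is smooth after its initial time. Through \eqref{eq:fermi} it defines a properly embedded flow which shrinks to a round half-point at $p$.

We write $O_\infty(r^\mu)$ for a function which is $O(r^\mu)$ together with each of its derivatives in $(\omega,\tau)$.

\begin{lemma}\label{lem:smooth}
The function $v$ in \eqref{eq:fermi} is $O_\infty(r^\eta)$ for some $\eta\in(0,1/n)$.
\end{lemma}

\begin{proof}
As $\nabla^2v$ and $v_\tau$ are bounded, $\nabla v$ is uniformly Lipschitz in space and $\frac12$-H\"older in time. The coefficients of the quasilinear equation are thus uniformly H\"older continuous, and repeated use of the Schauder estimates bounds $|v|_{k,\tau}$ for every $k$. Interpolation gives $|v|_{2,\tau}\to0$. By \eqref{eq:Nest} and Lemma \ref{lem:first}, $|v|_{2,\tau}$ decays exponentially. Interpolating again, every derivative decays with at least half that exponent.
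\end{proof}

\section{Dynamic stability}

In this section $n=1$, the boundary is $C^2$, and $v$ is as in Section \ref{sec:curves}. The first positive eigenvalue is $\lambda_2=2$. The function $\Phi$ is the solution of
\begin{equation}\label{eq:Phi}
\Phi''+3\Phi=0,\qquad-\Phi'(0)=\Phi'(\pi)=\tfrac12,
\end{equation}
so $\kappa_0r\Phi$ solves \eqref{eq:lin} with $F=0$ and $g=\frac12\kappa_0r$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Lemmas \ref{lem:first} and \ref{lem:curves}, $|v|_{2,\tau}=O(r^\eta)$ for some $\eta>0$. If $\eta<1$, then \eqref{eq:holder} gives $|F|_{0,\tau}+|g|_{1,\tau}=O(r^\mu)$ with $\mu=\min\{2\eta,1\}$. There is no eigenvalue in $[0,\mu]$, so Lemma \ref{lem:linear} and \eqref{eq:schauder} give $|v|_{2,\tau}=O(r^\mu)$. After finitely many steps we reach
\begin{equation}\label{eq:Or}
|v|_{2,\tau}=O(r),\qquad|F|_{0,\tau}=O(r^2).
\end{equation}

The function $\hat v=v-\kappa_0r\Phi$ solves \eqref{eq:lin} with data $F$ and $g-\frac12\kappa_0r$. Given $\e>0$, these are bounded by $\e r$ from some time on. Lemma \ref{lem:linear} with $\mu=1$ gives $\limsup_{\tau\to\infty}e^\tau\|\hat v\|_{L^2}\le C\e$, with $C$ independent of $\e$. Hence $\|\hat v\|_{L^2}=o(r)$, and $|\hat v|_{2,\tau}=o(r)$ by \eqref{eq:schauder}. The affine map $z\mapsto\theta_++\ell z$ differs from the identity by $O(r)$, so $u=\kappa_0r\Phi+o(r)$ in $C^{2,\alpha}(D_\tau)$. Together with \eqref{eq:bc1}, this gives
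\[
d/r\to|\kappa_0|\big(\|\Phi\|_{C^1([0,\pi])}+\tfrac12\big).
\]

On compact subsets of $(0,\pi)$, interior estimates for \eqref{eq:u} show that all derivatives of $u$ are $O(r)$. So all derivatives of $(\partial_\tau-L)(u-\kappa_0r\Phi)$ are $O(r^2)$ there. Interior estimates for $\partial_\tau-L$ complete the proof.
\end{proof}

For the next two parts we need an estimate which uses only the size of the data:
\begin{equation}\label{eq:C1}
\|v(\tau+1)\|_{C^1}\le C\Big(\|v(\tau)\|_{L^2}+\sup_{[\tau,\tau+1]}\big(\|F\|_{C^0}+G\big)\Big).
\end{equation}
It holds for every solution of \eqref{eq:lin} with $n=1$, by Duhamel's formula for $e^{-2\tau}v$. Indeed, the method of images shows that the Neumann heat kernel $K(z,z',s)$ of $[0,\pi]$ satisfies $\int_0^\pi|K_z|\,dz'\le Cs^{-1/2}$ for $s\le1$. It also satisfies $\int_0^1|K_z|\,ds\le C$, because $\int_0^\infty|\zeta|s^{-3/2}e^{-\zeta^2/4s}ds$ is independent of $\zeta\ne0$.

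\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
Suppose that $d=O(r^\beta)$ for some $\beta>1$. By \eqref{eq:bc1}, both $f(x_\pm)/x_\pm$ and $f'(x_\pm)-f(x_\pm)/x_\pm$ are $O(r^\beta)$. The points $x_\pm\sim\pm r$ sweep out a punctured neighbourhood of $0$, so $f'(x)=O(|x|^\beta)$.

Conversely, suppose that $f'(x)=O(|x|^\beta)$ with $1<\beta<2$. Then $G=O(r^\beta)$, while $F=O(r^2)$ by \eqref{eq:Or}. Lemma \ref{lem:linear} with $\mu=\beta$ and \eqref{eq:C1} give $\|v\|_{C^1}=O(r^\beta)$. With \eqref{eq:ends} we obtain $d=O(r^\beta)$. This proves (b).

For (c) we may now assume that $f'(x)=O(x^2)$. Then $G$ and the left hand side of \eqref{eq:ends} are $O(r^2)$, and $\|v\|_{C^1}=O(r^{3/2})$ by (b). It follows from \eqref{eq:F} and \eqref{eq:Or} that $F=O(r^{5/2})$. Also $x_\pm=\pm r+O(r^{5/2})$. Put $h(s)=f(s)+f(-s)$. Since $\psi$ is Lipschitz,
\[
g_++g_-=\frac{rh'(r)-h(r)}{r}+O(r^{5/2}).
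\]
By \eqref{eq:mode}, the coefficient $B=\int_0^\pi v\cos2z\,dz$ satisfies $\dot B+2B=g_++g_-+O(r^{5/2})$. Therefore
\[
\frac{B}{r^2}=\int_r^{x_0}\frac{sh'(s)-h(s)}{s^4}\,ds+O(1)=2J(r)+O(1),
\]
where we integrated by parts and used $h(s)=O(s^3)$.

The function $v-\frac2\pi B\cos2z$ is orthogonal to $E_2$ and solves \eqref{eq:lin} with data of size $O(r^2)$. Lemma \ref{lem:linear} with $\mu=2$ and \eqref{eq:C1} now give
\[
v=\frac4\pi r^2J(r)\cos2z+O(r^2)\quad\text{in }C^1([0,\pi]).
\]
Thus $d=O(r^2)$ if and only if $J$ is bounded.

If $\Omega$ is convex then $f\ge0$, so $J$ is bounded if and only if $\int_{-x_0}^{x_0}fx^{-4}dx<\infty$. As $f$ is monotone on each side of $0$, finiteness of the integral implies $f(x)=O(|x|^3)$. Convexity then gives $|f'(x)|\le f(2x)/|x|=O(x^2)$.
\end{proof}

\section{Asymptotic expansion}\label{sec:expansion}

In this section $\Sigma$ is smooth, $n\geq1$, and $v$ is as in Section \ref{sec:fermi}. A \emph{finite expansion} is a finite sum $\sum r^\mu q_\mu(\omega,\tau)$, where $\mu\in\{\frac1n,\frac2n,\dots\}$ and each $q_\mu$ is a polynomial in $\tau$ whose coefficients are smooth functions of $\omega$. A function \emph{has an expansion} if, for every $N$, it is a finite expansion up to $O_\infty(r^N)$. The $q_\mu$ are then unique. By Taylor's theorem, if a vector-valued function $w$ has an expansion, then so does $\mathcal H(r,\omega,w)$ for any smooth $\mathcal H$ with $\mathcal H(0,\omega,0)=0$.

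\begin{lemma}\label{lem:expansion}
The function $u$ has a smooth extension to $S^n\times[\tau_0,\infty)$ which has an expansion. On $S^n_+$ this extension satisfies $u-v=O_\infty(r^{m'})$.
\end{lemma}

\begin{proof}
We first expand $v$. Suppose that $v=V+O_\infty(r^\mu)$ for a finite expansion $V$. By Lemma \ref{lem:smooth} this holds with $V=0$ and $\mu=\eta$. By \eqref{eq:Nest},
\[
\cN[v]=\cN[V]+O_\infty(r^{\mu+\eta})=U+O_\infty(r^{\mu+\eta})
\]
for some finite expansion $U$.

There is a finite expansion $V'$ with $(\partial_\tau-L)V'=U$ and $\partial_\nu V'=0$. To see this, it suffices to treat a single term $r^\sigma h$ of $U$. If $h$ takes values in $E(\sigma)$, use $r^\sigma\int_0^\tau h$. If $h$ takes values in $E(\sigma)^\perp$, where $L+\sigma$ with the Neumann condition is invertible, use the finite sum $-r^\sigma\sum_{i\geq0}(L+\sigma)^{-i-1}\partial_\tau^ih$.

Apply Lemma \ref{lem:linear} and \eqref{eq:schauder} to $v-V'$, with an exponent in $(\mu+\eta/2,\mu+\eta)$ which is not an eigenvalue. We obtain
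\[
v=V'+\sum r^{\lambda_j}Y_j+O_\infty(r^{\mu+\eta/2}).
\]
Since $n\lambda_j$ is an integer, induction shows that $v$ has an expansion.

Extend $v$ to $S^n$ by a fixed linear operator which is bounded in every $C^k$ \cite{See}, and write
\[
\Psi_r(e^{v}\omega)=e^{\hat u(\omega,\tau)}\big(\omega+\xi(\omega,\tau)\big),\qquad|\omega+\xi|=1.
\]
Then $\hat u$ and $\xi$ have expansions, and $\hat u-v$ and $\xi$ are $O_\infty(r^{m'})$. For large $\tau$ the map $\omega\mapsto\omega+\xi$ is a diffeomorphism of $S^n$ which takes $S^n_+$ onto $D_\tau$. Its inverse is $\omega\mapsto\omega+\zeta$, where $\zeta=O_\infty(r^{m'})$ and $\zeta=-\xi(\omega+\zeta,\tau)$.

Extend $\xi$ off the sphere by homogeneity of degree zero. Substituting an expansion of $\zeta$ valid up to $O_\infty(r^N)$ into $-\xi(\omega+\zeta,\tau)$ yields one valid up to $O_\infty(r^{N+1})$. So $\zeta$ has an expansion, and $u=\hat u(\omega+\zeta,\tau)$ is the required extension.
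\end{proof}

We shall use two observations. First, a coefficient of $u$ which vanishes on $S^n_+$ vanishes to infinite order along the equator. As $D_\tau$ lies within distance $O(r)$ of $S^n_+$, it contributes $O_\infty(r^N)$ on $D_\tau$ for every $N$. Thus only the restrictions of the coefficients to $S^n_+$ matter. Second, for $q$ polynomial in $\tau$,
\begin{equation}\label{eq:poly}
q_\tau=(L+\mu)q,\quad\partial_\nu q=0\quad\Longrightarrow\quad q\text{ is a constant element of }E(\mu),
\end{equation}
because $\Pi_jq(\tau)=e^{(\mu-\lambda_j)\tau}\Pi_jq(0)$.

\begin{proof}[Proof of Theorem \ref{thm:rates}]
\emph{The alternatives.} Fix $\bar\omega\in\partial S^n_+$ and evaluate \eqref{eq:bc} at $\bar\omega+\xi(\bar\omega,\tau)\in\partial D_\tau$. By Euler's identity the right hand side is $r^m(mP(\bar\omega)+o(1))$ if $m<\infty$. If $m=\infty$, it is $O(r^N)$ for every $N$. So if all coefficients of $u$ vanish on $S^n_+$, then $m=\infty$ and (iii) holds.

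Otherwise, let $r^\mu q$ be the first term which does not vanish on $S^n_+$. The terms of order $r^\mu$ in \eqref{eq:u} give $q_\tau=(L+\mu)q$ on $S^n_+$. The left hand side of \eqref{eq:bc} is $r^\mu(\partial_\nu q(\bar\omega,\tau)+o(1))$. Comparing the two sides, we find that $\mu\le m$ and
\[
\partial_\nu q=0\ \text{ if }\mu<m,\qquad\partial_\nu q=mP\ \text{ if }\mu=m.
\]
If $\mu<m$, then \eqref{eq:poly} gives (i). If $\mu=m$, we apply \eqref{eq:poly} to $q_\tau$ and obtain $q=\tau Z+W$ with $Z\in E(m)$. Then $(L+m)W=Z$ and $\partial_\nu W=mP$, and Green's formula gives \eqref{eq:Z}. This is (ii).

\emph{The logarithm.} Suppose that $n$ is odd and $m=\lambda_j$. Then $j(j-1)/n$ is an integer, and it is even because $j(j-1)$ is even. So $m+1+j$ is odd, and $PY$ is an odd function on the equator for each $Y\in E_j$. Hence $Z=0$. If $n$ is even, take $f=x_1^{2n-2}$, so that $m=2n-3=\lambda_n$. The function $Y=\operatorname{Re}(x_1+iy)^n$ lies in $E_n$ and makes the right hand side of \eqref{eq:Z} positive. Hence $Z\neq0$.

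\emph{Existence.} Let $\mu>0$ not be an eigenvalue, and let $\mathcal B_k$ be the Banach space with norm $\sup_{\tau\ge\tau_0}e^{\mu\tau}|w|_{k,\tau}$. For $F\in\mathcal B_0$, let $\mathcal RF$ be the solution of \eqref{eq:lin} with $g=0$ and initial value
\[
-\sum_{\lambda_j<\mu}\int_{\tau_0}^\infty e^{\lambda_j(s-\tau_0)}\Pi_jF(s)\,ds.
\]
This initial value is smooth and satisfies the Neumann condition. It is chosen so that $e^{\lambda_j\tau}\Pi_j\mathcal RF\to0$ whenever $\lambda_j<\mu$. The proof of Lemma \ref{lem:linear}, and the Schauder estimates up to the initial time, show that $\mathcal R:\mathcal B_0\to\mathcal B_2$ is bounded independently of $\tau_0$.

To attain (i), put $V=r^{\lambda_j}Y$ and choose $\lambda_j<\mu<\min\{m,2\lambda_j,\lambda_j+1\}$. To attain (ii), put $V=0$ and choose $\mu\in(0,m)$ so that $[\mu,m)$ contains no eigenvalue. In both cases $|\cN[V]|_{0,\tau}=o(r^\mu)$ by \eqref{eq:Nest}. The same estimate shows that the Lipschitz constant of $w\mapsto\mathcal R\cN[V+w]$ on the unit ball of $\mathcal B_2$ tends to zero as $\tau_0\to\infty$. For large $\tau_0$ this map is therefore a contraction of that ball.

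Its fixed point gives a solution $v=V+w$ of \eqref{eq:N}, and hence a flow. By Lemma \ref{lem:expansion}, $u=V+O(r^\mu)$. In the first case the flow satisfies (i) with the given $Y$. In the second case it cannot satisfy (i), so it satisfies (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
By Lemma \ref{lem:expansion} and part (a),
\[
u=\kappa_0r\Phi+r^2q+O_\infty(r^{5/2})\quad\text{on }D_\tau,
\]
with $q$ polynomial in $\tau$. Up to cubic terms, \eqref{eq:u} reads $u_\tau=Lu-2u^2-2uu_{\theta\theta}$. Using \eqref{eq:Phi}, we find
\begin{equation}\label{eq:q}
q_\tau=q_{\theta\theta}+4q+4\kappa_0^2\Phi^2\quad\text{on }[0,\pi].
\end{equation}
Both $\theta_+$ and $\pi-\theta_-$ equal $\frac12\kappa_0r+O(r^2)$. Since $\Phi(\pi)=\Phi(0)$, we have $|x_\pm|=r+\kappa_0\Phi(0)r^2+o(r^2)$. Also $\psi(x)=\frac12\kappa_0|x|+\frac13f'''(0)x|x|+O(|x|^3)$. The terms of order $r^2$ in the second equation of \eqref{eq:bc1} are thus
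\[
\partial_\nu q+\tfrac32\kappa_0^2\Phi(0)=\tfrac12\kappa_0^2\Phi(0)\pm\tfrac13f'''(0).
\]
In particular $[q_\theta]_0^\pi=-2\kappa_0^2\Phi(0)$. Moreover \eqref{eq:poly} applies to $q_\tau$, so $q_\tau=c\cos2\theta$ for a constant $c$.

By \eqref{eq:Phi}, $(\Phi^2)''+12\Phi^2$ is constant and $[(\Phi^2)']_0^\pi=2\Phi(0)$. Integrating against $\cos2\theta$ gives $\int_0^\pi\Phi^2\cos2\theta\,d\theta=-\frac14\Phi(0)$. Integrating \eqref{eq:q} against $\cos2\theta$ now yields $\frac\pi2c=-3\kappa_0^2\Phi(0)$. This is the stated coefficient, because $\Phi(0)=-\frac1{2\sqrt3}\cot\frac{\sqrt3\pi}2$.
\end{proof}

\section{Superexponential decay}\label{sec:rigid}

Unique continuation results such as \cite{St2} compare a flow with the sphere, which is an exact solution. The hemisphere is not an exact solution in $\Omega$, and we have to show that the boundary data themselves vanish. We use the weak norm
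\[
\|v\|_*=\sup\Big\{\Big|\int_{S^n_+}vY\Big|:\ Y\in E_j\text{ for some }j,\ \sup|Y|\le1\Big\}.
\]
Spherical harmonics of degree $j$ satisfy $\sup|Y|\le C(1+j)^{(n-1)/2}\|Y\|_{L^2}$, so $\|\Pi_jv\|_{L^2}\le C(1+j)^{(n-1)/2}\|v\|_*$. For $s_0>n/2$, the even reflection of $v$ therefore has $H^{-s_0}(S^n)$ norm at most $C\|v\|_*$. Interpolation of Sobolev spaces on $S^n_+$ \cite[\S4.3.1]{Tr} gives
\begin{equation}\label{eq:interp}
\|v\|_{H^k}\le C\|v\|_*^{\frac{s_1-k}{s_1+s_0}}\|v\|_{H^{s_1}}^{\frac{k+s_0}{s_1+s_0}},\qquad0\le k\le s_1.
\end{equation}
For a solution of \eqref{eq:lin}, put
\begin{gather*}
\varrho(\tau)=\|v(\tau)\|_*,\qquad\bar\varrho(\tau)=\sup_{s\ge\tau}e^{s-\tau}\varrho(s),\\
G(\tau)=\int_{\partial S^n_+}|g|,\qquad\cE(\tau)=\int_{S^n_+}|F|+\int_{\partial S^n_+}\max\{-g,0\}.
\end{gather*}

\begin{lemma}\label{lem:rigid}
Let $v$ be a classical solution of \eqref{eq:lin} for which $\varrho$ and $G$ are $O(e^{-N\tau})$ for every $N$. Suppose that, for some $\eta>0$ and all $\tau\ge\tau_0$,
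\begin{equation}\label{eq:E}
\cE\le C\bar\varrho^{\,\eta}\Big(\bar\varrho+G+\int_\tau^\infty G\Big).
\end{equation}
Then $v\equiv0$ for all large $\tau$.
\end{lemma}

\begin{proof}
Let $j\ge4$ be even, so that $\lambda_j>1$. The constants $C$ and $c$ below do not depend on $j$. For $\tau\geq\tau_0$ define
\[
K_j(\tau)=\sup_{s\ge\tau}e^{\lambda_j(s-\tau)}\varrho(s)+\int_\tau^\infty e^{\lambda_j(s-\tau)}G(s)\,ds.
\]
This function is finite and continuous, and tends to zero as $\tau\to\infty$. For $s\ge\tau$ we have $\bar\varrho(s)\le K_j(\tau)e^{-\lambda_j(s-\tau)}$. By \eqref{eq:E} and Fubini's theorem,
\begin{equation}\label{eq:I}
I_j(\tau):=\int_\tau^\infty e^{\lambda_j(s-\tau)}\cE(s)\,ds\le CK_j(\tau)^{1+\eta}.
\end{equation}

Let $Y_j^*\in E_j$ be the zonal harmonic about the $y$-axis, normalised so that $\sup|Y_j^*|=1$ and so that it is positive on the equator. For $n=1$ it is $\cos j\theta$. In general, the values of the Gegenbauer polynomials at $0$ and $1$ show that on the equator it equals
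\[
c_j=\prod_{i=1}^{j/2}\frac{2i-1}{2i+n-2}\ge c\,j^{-(n-1)/2}.
\]
Integrating \eqref{eq:mode} from $\tau$ to infinity gives
\[
-\int_{S^n_+}v(\tau)Y_j^*=\int_\tau^\infty e^{\lambda_j(s-\tau)}\Big(\int_{S^n_+}FY_j^*+\frac{c_j}{n}\int_{\partial S^n_+}g\Big)ds.
\]
Since $\int_{\partial S^n_+}g\ge G-2\cE$, we conclude that
\begin{equation}\label{eq:G}
\int_\tau^\infty e^{\lambda_j(s-\tau)}G(s)\,ds\le Cc_j^{-1}\big(\varrho(\tau)+I_j(\tau)\big).
\end{equation}

Now take any $Y\in E_i$ with $\sup|Y|\le1$, and any $s\ge\tau$. Integrate \eqref{eq:mode} over $[\tau,s]$ if $\lambda_i>\lambda_j$, and over $[s,\infty)$ if $\lambda_i\le\lambda_j$. In both cases
\[
e^{\lambda_j(s-\tau)}\Big|\int_{S^n_+}v(s)Y\Big|\le\varrho(\tau)+\int_\tau^\infty e^{\lambda_j(s'-\tau)}(\cE+G)(s')\,ds'.
\]
Combining this with \eqref{eq:I} and \eqref{eq:G}, we obtain
\begin{equation}\label{eq:K}
K_j\le A_j\big(\varrho+K_j^{1+\eta}\big)\quad\text{on }[\tau_0,\infty),\qquad A_j=Cj^n\ge1.
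\end{equation}

Put $b_j=(2A_j)^{-1/\eta}$ and $\e_j=b_j/(4A_j)$. Suppose that $\varrho\le\e_j$ on some interval $[\tau_j,\infty)$ with $\tau_j\geq\tau_0$. At any point of this interval where $K_j\le b_j$, inequality \eqref{eq:K} gives $K_j\le2A_j\varrho\le b_j/2$. Since $K_j$ is continuous and tends to zero, it follows that $K_j(\tau_j)\le b_j\le1$. Thus $\varrho(s)\le e^{-\lambda_j(s-\tau_j)}$ for $s\geq\tau_j$. In particular $\varrho\le\e_{j+2}$ on $[\tau_{j+2},\infty)$, where
\[
\tau_{j+2}=\tau_j+\lambda_j^{-1}\log(1/\e_{j+2}).
\]
A suitable $\tau_4$ exists because $\varrho\to0$. The increments $\tau_{j+2}-\tau_j$ are $O(j^{-2}\log j)$, so $\tau_j$ increases to a finite limit. Beyond this limit $\varrho\le\e_j$ for all even $j\geq4$, and hence $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
First let $n=1$, and take $v$ as in Section \ref{sec:curves}. Then $\varrho+G\le Cd$. Convexity gives $xf'\ge f$, so $g_\pm\ge0$. By Lemma \ref{lem:curves} with $\alpha>\frac34$, the functions $v(\tau)$ are bounded in $H^{11/4}$. Taking $s_0=\frac23$ and $s_1=\frac{11}4$ in \eqref{eq:interp} gives
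\[
\|v\|_{L^2}\le C\varrho^{33/41},\qquad\|v\|_{H^1}\le C\varrho^{21/41},\qquad\|v\|_{H^2}\le C\varrho^{9/41}.
\]
By \eqref{eq:ends} and \eqref{eq:F},
\[
\cE\le C\varrho^{42/41}+C\varrho^{9/41}\Big(G+\int_\tau^\infty G\Big).
\]
Lemma \ref{lem:rigid} applies with $\eta=1/41$. So $v$ and $G$ vanish for large $\tau$, and then $D_\tau=[0,\pi]$ by \eqref{eq:ends}.

Now let $n\ge2$. We use the normal parametrisation $\tilde X=X/r$, with induced metric $\mathsf g$, second fundamental form $\tilde A$ and mean curvature $\tilde H$. These satisfy
\[
\partial_\tau\tilde X=\tilde X-\tfrac1n\tilde H\nor,\qquad\partial_\tau\mathsf g=2\big(\mathsf g-\tfrac1n\tilde H\tilde A\big).
\]
By Lemma \ref{lem:expansion}, both right hand sides decay exponentially, together with all their covariant derivatives. Integrating in time, $\mathsf g$ converges smoothly to a metric $\mathsf g_\infty$, and $\tilde X$ converges smoothly to an isometry from $(M,\mathsf g_\infty)$ onto $S^n_+$. We use this isometry to identify $M$ with $S^n_+$.

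Put $v=\frac12(|\tilde X|^2-1)$. The identity $(\partial_t-\Delta_{\Gamma_t})|X|^2=-2n$ gives
\[
v_\tau=\tfrac1n\Delta_{\mathsf g}v+2v.
\]
The outward conormal of $\tilde\Gamma_t$ is $\nor_\Sigma$. So the conormal derivative of $v$ with respect to $\mathsf g$ is $\tilde X\cdot\nor_\Sigma$, which is non-negative by convexity. Replacing $\mathsf g$ by $\mathsf g_\infty$, we see that $v$ solves \eqref{eq:lin} with $\varrho+G\le Cd$ and
\[
\cE\le C\|\mathsf g-\mathsf g_\infty\|_{C^1}\|v\|_{C^2}.
\]
The identities
\[
\nabla_{\mathsf g}^2v=\mathsf g-(\tilde X\cdot\nor)\tilde A,\qquad\tilde X\cdot\nor=\big(1+2v-|\nabla v|_{\mathsf g}^2\big)^{1/2}
\]
show that $\|\partial_\tau\mathsf g\|_{C^1}\le C\|v\|_{C^3}$. As $v$ is bounded in every $C^k$, the Sobolev embedding and \eqref{eq:interp} with $s_1$ large give $\|v\|_{C^3}\le C\varrho^{3/4}$. Hence
\[
\|\mathsf g-\mathsf g_\infty\|_{C^1}\le C\int_\tau^\infty\varrho^{3/4}\le C\bar\varrho^{\,3/4},\qquad\cE\le C\bar\varrho^{\,3/2}.
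\]
By Lemma \ref{lem:rigid}, $v=0$ for large $\tau$. Then $\partial_\tau\tilde X=0$, so $\tilde\Gamma_t=S^n_+$.

In both cases $\Gamma_t=rS^n_+$ for all small $r$. The boundaries of these hemispheres lie in $\partial\Omega$, so $f$ vanishes near $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
If $m<\infty$, then $r^{-m}\max_{\partial D_\tau}|\omega_{n+1}|\to\max_{\partial S^n_+}|P|>0$. If $m=\infty$, this maximum is $O(r^N)$ for every $N$. So in cases (i) and (ii) of Theorem \ref{thm:rates}, $d$ is asymptotic to a positive multiple of $r^{\lambda_j}$, of $r^m$ (if $Z=0$), or of $r^m\log\frac1r$ (if $Z\ne0$). In case (iii), Theorem \ref{thm:rigid} applies.

For $n=1$ we have $\lambda_j=j^2-2$ and $Z=0$, which proves (a). In (b) we have $m=1=\lambda_2$, so case (ii) holds. Taking $Y=P-\frac12(\Delta_xP)y^2\in E_2$ in \eqref{eq:Z} shows that $Z\neq0$. In (c) we have $\lambda_2=2/n<1\le m$, so the slowest rate is that of case (i) with $j=2$.
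\end{proof}

\begin{remark}
Theorem \ref{thm:rigid} is false for general smooth planar domains. For $n=1$, equation \eqref{eq:u} can be written as
\[
u_{\theta\theta}=(1+u_\theta^2)\big(1+e^{2u}(u_\tau-1)\big),
\]
which we regard as an evolution in $\theta$. It has the solution $u=0$. By the Cauchy--Kovalevskaya theorem, there are constants $c,C>0$ with the following property. Cauchy data which are holomorphic on a unit disc in $\tau$, and bounded there by a sufficiently small $\e$, produce a holomorphic solution with $|u|+|u_\theta|\le C\e$ on the concentric polydisc of radius $c$.

Prescribe $u=e^{-\tau^2}$ and $u_\theta=0$ at $\theta=\pi/2$. These data are $O(e^{-\tau_1^2/2})$ on a disc of any fixed radius about a large real $\tau_1$. We may therefore apply the preceding statement any fixed number of times, losing one unit of radius each time. This gives a real analytic solution for $|\theta-\pi/2|\le2$ and large $\tau$, all of whose derivatives are $O(e^{-\tau^2/2})$.

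Integrating \eqref{eq:theta} from infinity, we obtain solutions $\theta_+\to0$ and $\theta_-\to\pi$, which converge superexponentially with all their derivatives. The points $re^{u}(\cos\theta_\pm,\sin\theta_\pm)$, together with the origin, trace out the graph of a smooth function $f$ which vanishes to infinite order at $0$. By \eqref{eq:theta}, the arcs $\theta_+\le\theta\le\theta_-$ meet this graph orthogonally. They form a free boundary flow in $\{y>f\}$ with $d=O(r^N)$ for every $N$, although $u(\pi/2,\tau)$ never vanishes.
\end{remark}

\end{document}
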